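\documentclass[a4paper,11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)},ref=\roman*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\mt}{\widetilde M}
\newcommand{\ft}{\widetilde f}
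\DeclareMathOperator{\diam}{diam}

\title[Minimal homeomorphisms with positive escape rate]{Minimal homeomorphisms of hyperbolic 3-manifolds with positive escape rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct minimal homeomorphisms of closed hyperbolic 3-manifolds, isotopic to the identity, for which every ergodic measure has positive escape rate in the universal cover. This gives a negative answer to a question of Gomes, Martinchich and Potrie. The examples are time one maps of continuous flows and have exactly two ergodic measures, one of which can be taken to be the volume. In the opposite direction, we show that every quasi-geodesic homeomorphism has uncountably many minimal sets, and that its entropy is at least its least speed.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism homotopic to the identity can be studied through the way its orbits travel in the universal cover, and one expects fast orbits to force invariant sets. Gomes, Martinchich and Potrie \cite{GMP} have developed this point of view on closed hyperbolic 3-manifolds. Here we look at how much speed is needed to exclude \emph{minimality}, that is, density of all orbits.

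Let $M$ be a closed hyperbolic 3-manifold and $f:M\to M$ a homeomorphism homotopic to the identity. Its \emph{good lift} $\ft$ to $\mt\cong\HH^3$ is the one that commutes with deck transformations. For an ergodic measure $\mu$, the sequence $\frac1n d(\ft^n(x),x)$ converges almost everywhere to a constant $\ell_\mu\ge 0$, the \emph{escape rate} of $\mu$. The paper \cite{GMP} is organized around the following problem.

\begin{question}[{\cite[Question 1.1]{GMP}}]\label{q.main}
If $f$ is minimal, must $\frac1n d(\ft^n(x),x)$ tend to $0$ for all $x\in\mt$?
\end{question}

Call $f$ \emph{quasi-geodesic} if there is $\lambda>1$ with $d(\ft^n(x),x)>\lambda^{-1}n-\lambda$ for all $x\in\mt$ and $n>0$. By \cite[Theorem A]{GMP}, such a map has infinitely many disjoint compact invariant sets and positive entropy. From this a partial positive answer is deduced in \cite[Theorem B]{GMP}: if $f$ is minimal, then $\liminf_n\frac1n d(\ft^n(x),x)=0$ on a dense $G_\delta$ set. In the previously known minimal examples, which come from strong foliations of Anosov flows, the displacement grows logarithmically \cite[Remark 2.6]{GMP}.

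Our main result is that the answer to Question \ref{q.main} is nevertheless negative, and that it can fail for all invariant measures at once.

\begin{thmintro}\label{teoA}
Let $M$ be a closed hyperbolic 3-manifold carrying an Anosov flow with orientable strong stable foliation. Then there is a minimal homeomorphism $f:M\to M$, which is the time one map of a continuous flow, such that:
\begin{enumerate}
\item $f$ has exactly two ergodic measures $\nu^+$ and $\nu^-$, and $\nu^+$ is the normalized volume;
\item $\ell_{\nu^+}>0$ and $\ell_{\nu^-}>0$;
\item $\limsup_n\frac1n d(\ft^n(x),x)>0$ on a dense $G_\delta$ set.
\end{enumerate}
\end{thmintro}

Hyperbolic 3-manifolds with Anosov flows exist by \cite{Goodman}, and orientability holds in a cover of degree at most two. In these examples, the set of points satisfying the conclusion of Question \ref{q.main} is meager and is null for every invariant measure. So in \cite[Theorem B]{GMP} one cannot replace the lower limit by a limit, nor topological genericity by genericity for some invariant measure. Also, in \cite[Theorem A]{GMP} the quasi-geodesic hypothesis cannot be weakened to a uniform positive lower bound on the numbers $\ell_\mu$.

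The escape can even be seen in homology. For $c\in H^1(M,\RR)$, let $\ell_c(\mu)$ be the rotation vector of $\mu$ evaluated on $c$.

\begin{thmintro}\label{teoB}
Let $M$ be as in Theorem \ref{teoA} and let $c\in H^1(M,\RR)$ be nonzero. Then $f$ can be chosen so that $\ell_c(\nu^+)$ and $\ell_c(\nu^-)$ are nonzero and have opposite signs.
\end{thmintro}

By \cite[Theorem 2.3]{GMP}, if $\ell_c(\mu)>0$ for all ergodic $\mu$, then there are uncountably many disjoint compact invariant sets. It is asked there whether $\ell_c(\mu)\ne0$ suffices. Theorem \ref{teoB} shows that this does not even exclude minimality.

Although the hypothesis of \cite[Theorem A]{GMP} cannot be weakened in this way, its conclusion can be strengthened.

\begin{thmintro}\label{teoC}
Every quasi-geodesic homeomorphism $f$ of a closed hyperbolic 3-manifold has uncountably many minimal sets, and
$$h_{\rm top}(f)\ \ge\ \limsup_{n\to\infty}\frac1n\min_{x\in\mt}d(\ft^n(x),x).$$
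\end{thmintro}

Uncountably many invariant sets were obtained in \cite[Theorem C]{GMP} when $f$ has positive escape rate with respect to a uniform $\RR$-covered foliation. That result also describes the topology of the sets, which we do not do. For quasi-geodesic flows much more is known, see \cite{Frankel,FrLa}.

The flows in Theorem \ref{teoA} are limits of flows orbit equivalent to a horocycle flow, in the spirit of approximation by conjugation \cite{AK,FH}. Each approximation is obtained from the previous one by inserting mirror symmetric plugs, modeled on Wilson's \cite{Wilson}, along cylindrical weak stable leaves. An orbit crossing a plug winds many times around the cylinder and then unwinds. The two motions cancel, so minimality is preserved, but in the limit each of them produces an ergodic measure. The outcome is reminiscent of Herman's non-uniformly hyperbolic cocycles over minimal rotations \cite{Herman}, and of the minimal torus homeomorphism with a nontrivial rotation segment announced by Avila (see \cite{Kocsard}).

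In \S\ref{s.prelim} we state a more general result, Theorem \ref{teo.general}, and collect some tools. The plugs are built in \S\ref{s.plugs} and used in \S\ref{s.steps}. Theorems \ref{teoA}, \ref{teoB} and \ref{teoC} are proved in \S\ref{s.proofA}, \S\ref{s.homological} and \S\ref{s.QG}, respectively. In \S\ref{s.problems} we discuss other manifolds and what remains open.

\section{Precise statement of results and preliminaries}\label{s.prelim}

Unless it is said to be hyperbolic, $M$ is any closed connected Riemannian 3-manifold. Measures are Borel probability measures, and $\|\cdot\|$ is the supremum norm of functions. We metrize the weak-$*$ topology by $d(\mu,\mu')=\sum_i2^{-i}|\int\varphi_i\,d\mu-\int\varphi_i\,d\mu'|$, where $(\varphi_i)$ is dense in the unit ball of $C(M)$. The closed $\eps$-neighborhood of a set $S$ of measures is written $B(S,\eps)$. It is convex when $S$ is.

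\subsection{Escape rate and quasi-morphisms}\label{ss.rate}

A \emph{homogeneous quasi-morphism} is a function $q:\pi_1(M)\to\RR$ such that $q(gg')-q(g)-q(g')$ is bounded and $q(g^n)=nq(g)$ for $n\in\ZZ$. It is invariant under conjugation, so it can be evaluated on oriented closed curves.

Choose a continuous compactly supported $\zeta\ge0$ on $\mt$ with $\sum_g\zeta(g^{-1}x)=1$, and put
$$F(x,x')=\sum_{g,g'\in\pi_1(M)}\zeta(g^{-1}x)\,\zeta(g'^{-1}x')\,q(g^{-1}g').$$
This function is continuous and invariant under the diagonal action of $\pi_1(M)$. It differs by a bounded amount from each value $q(g^{-1}g')$ having nonzero weight in the sum. Hence, for some $C>0$,
$$|F(x,x'')-F(x,x')-F(x',x'')|\le C,\qquad |F(x,x')|\le C\,d(x,x')+C.$$
Let $\psi_t$ be a continuous flow on $M$ with lift $\widetilde\psi_t$, and let $\mu$ be an invariant measure. Then $I_\mu(t)=\int F(x,\widetilde\psi_t(x))\,d\mu$ is additive in $t$ up to an error $C$. So $\ell_q(\mu)=\lim_{t\to+\infty} I_\mu(t)/t$ exists, and
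\begin{equation}\label{eq.unif}
|\ell_q(\mu)-I_\mu(t)/t|\le C/t \qquad (t>0).
\end{equation}
If $\mu$ is ergodic, its escape rate satisfies
\begin{equation}\label{eq.lower}
\ell_\mu=\lim_{t\to+\infty}\frac1t\int d(x,\widetilde\psi_t(x))\,d\mu\ \ge\ C^{-1}|\ell_q(\mu)|.
\end{equation}
When $q$ is the homomorphism defined by a class $c\in H^1(M,\RR)$, the function $F$ is at bounded distance from the integral of a closed form representing $c$. In that case $\ell_q=\ell_c$.

\subsection{Anosov flows and paths}\label{ss.paths}

Anosov flows are assumed to be smooth. The result behind Theorems \ref{teoA} and \ref{teoB} is the following.

\begin{theorem}\label{teo.general}
Let $\phi_t$ be an Anosov flow on $M$ whose strong stable foliation is orientable and minimal. Let $\gamma_0$ be a periodic orbit and $q$ a homogeneous quasi-morphism with $q(\gamma_0)>0$. Then there is a continuous flow $\psi_t$ on $M$, preserving each weak stable leaf of $\phi_t$, with exactly two ergodic measures $\nu^+,\nu^-$. Both have full support, so that $\psi_t$ is minimal, and
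$$\ell_q(\nu^-)<0<\ell_q(\nu^+).$$
\end{theorem}

Fix such a flow $\phi_t$. Parametrizing the strong stable leaves by the Margulis measures \cite{Margulis,Marcus} gives a continuous flow $h_s$, whose orbits are these leaves. After a linear change of the time of $\phi_t$, it satisfies
$$\phi_t\circ h_s=h_{e^{-t}s}\circ\phi_t.$$
Let $\HH^2=\{(x,y):y>0\}$. For $p\in M$, the map
$$\Phi_p:\HH^2\to M,\qquad \Phi_p(x,y)=\phi_{\log y}(h_x(p)),$$
is the universal covering of the weak stable leaf of $p$. If $p'=\Phi_p(x_0,y_0)$, then $\Phi_{p'}(x,y)=\Phi_p(x_0+y_0x,y_0y)$. So $dy/dx$ and $dx/y$ do not depend on the chart. If $p$ is periodic of least period $T$, its leaf is the cylinder obtained from $\HH^2$ by identifying $(x,y)$ with $(e^Tx,e^Ty)$.

The derivatives along $h_s$ and $\phi_t$ are $U=y\partial_x$ and $A=y\partial_y$. A function on $M$ is \emph{leafwise smooth} if it is continuous and all its iterated derivatives by $U$ and $A$ exist and are continuous on $M$.

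\begin{defi}
A \emph{path} is a curve $\alpha(t)=\Phi_p(x(t),y(t))$ such that $\dot x=y$ and $\log y$ is Lipschitz. Its \emph{slope} is $\dot y/y=dy/dx$. Given $b\in C(M)$, it is a \emph{$b$-path} if its slope is $b(\alpha(t))$.
\end{defi}

Let $\cP_L$ be the space of paths $\alpha:\RR\to M$ with slope in $[-L,L]$. Such a path is determined by $p=\alpha(0)$ and by the $L$-Lipschitz function $\log y$, where $(x(0),y(0))=(0,1)$. So $\cP_L$ is compact for locally uniform convergence, and the time shift is a continuous flow on it.

By Peano's theorem, there is a $b$-path defined on $\RR$ through each point. If it is always unique, we call $b$ \emph{uniquely integrable}. The resulting map $M\to\cP_{\|b\|}$ then has closed graph, so the $b$-paths are the orbits of a continuous flow, the \emph{$b$-flow}. We write $\cM(b)$ for its set of invariant measures.

\subsection{Averages along paths}

For a path $\alpha$ of finite duration, let $\mu_\alpha$ be the image under $\alpha$ of normalized Lebesgue measure. For a closed path we use one period. The measure of a concatenation is the average of the measures of the pieces, weighted by their durations.

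Given $Z\subset M\times\RR$, a \emph{$Z$-path} is a path whose pair (position, slope) lies in $Z$ for almost every time.

\begin{lemma}\label{l.average}
Let $Z\subset M\times\RR$ be compact, with convex (possibly empty) fibers over $M$. Let $S$ be a closed convex set of measures such that $d(\mu_{\alpha|[0,t]},S)\to0$ as $t\to+\infty$ for every $Z$-path $\alpha:\RR\to M$. Then for every $\eps>0$ there are a neighborhood $N$ of $Z$ and $t_0>0$ such that $\mu_\alpha\in B(S,\eps)$ for every $N$-path $\alpha$ of finite duration at least $t_0$.
\end{lemma}

\begin{proof}
Let $N_k$ be the $1/k$-neighborhood of $Z$. If the statement fails, there are $N_k$-paths $\alpha_k$, with durations $t_k\to\infty$, such that $\mu_{\alpha_k}\notin B(S,\eps)$. Extend them to elements of a fixed $\cP_L$ and average their shifts over $[0,t_k]$. A subsequence converges to a shift invariant measure $\hat\mu$, whose projection $\mu$ under $\alpha\mapsto\alpha(0)$ is not in $S$.

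Every $\alpha$ in the support of $\hat\mu$ is a limit of $N_k$-paths defined on intervals exhausting $\RR$. Near a given time $t$, the slopes of these paths lie in an arbitrarily small neighborhood of the fiber of $Z$ over $\alpha(t)$. By convexity, so do the difference quotients of $\log y$. Hence $\alpha$ is a $Z$-path. By Birkhoff's theorem, $\mu$ is the $\hat\mu$-average of the measures $\lim_t\mu_{\alpha|[0,t]}$. These lie in $S$, so $\mu\in S$, a contradiction.
\end{proof}

\begin{coro}\label{c.average}
Let $\eps>0$.
\begin{enumerate}
\item If $b$ is uniquely integrable, every long enough path $\alpha$ whose slope is uniformly close enough to $b\circ\alpha$ satisfies $\mu_\alpha\in B(\cM(b),\eps)$.
\item If $P$ is an embedded closed path and $L>0$, every long enough path $\alpha$ with slope in $[-L,L]$ that stays close enough to $P$ satisfies $d(\mu_\alpha,\mu_P)\le\eps$.
\end{enumerate}
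\end{coro}

\begin{proof}
Take for $Z$ the graph of $b$ in the first case, and $P\times[-L,L]$ in the second. A path contained in $P$ is a shift of $P$, since $\dot x=y$ fixes the parametrization.
\end{proof}

\begin{lemma}\label{l.sign}
Let $P$ be an embedded closed path with $q(P)\ne0$, and let $L>0$. There is $\eps>0$ such that, if $b$ is uniquely integrable, $\|b\|\le L$, and $\nu\in\cM(b)$ satisfies $d(\nu,\mu_P)\le\eps$, then $\ell_q(\nu)\,q(P)>0$.
\end{lemma}

\begin{proof}
The definition of $\ell_q$ and the estimate \eqref{eq.unif} apply to shift invariant measures on $\cP_L$, by lifting paths to $\mt$. On these measures $\ell_q$ is a uniform limit of continuous functions, so it is continuous.

Take $\nu_k\in\cM(b_k)$ with $\|b_k\|\le L$ and $\nu_k\to\mu_P$, and regard them as shift invariant measures on $\cP_L$. Any accumulation point is carried by paths contained in $P$, so it is the periodic measure on the shifts of $P$. Therefore $\ell_q(\nu_k)$ tends to $q(P)$ divided by the period of $P$.
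\end{proof}

\section{Fans and plugs}\label{s.plugs}

\subsection{Flows equivalent to the horocycle flow}

A leafwise smooth function $u$ is \emph{admissible} if $1+Au>0$. To it we associate
$$H(p)=\phi_{u(p)}(p),\qquad b=-\frac{Uu}{1+Au},\qquad E=e^u(1+Au)>0.$$
The objects associated to functions $u'$ or $u_n$ will be written $H',b',E'$ or $b_n$.

In each chart, $H$ reads $(x,y)\mapsto(x,Y)$ with $Y=ye^u$, and $\partial Y/\partial y=E$. In particular $H$ is a homeomorphism of $M$. We use $(x,Y)$ as coordinates on the leaves, that is, we use the charts $\Psi_p=H^{-1}\circ\Phi_p$. Along any path,
\begin{equation}\label{eq.slope}
\text{slope}=b+\frac1E\,\frac{dY}{dx},\qquad dt=e^u\,\frac{dx}{Y}.
\end{equation}
So the $b$-paths are the \emph{horizontal} lines $Y=\mathrm{const}$, and $H$ sends them onto the orbits of $h_s$. Thus $b$ is uniquely integrable and \emph{the $b$-flow is minimal}.

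\subsection{Fans}

Let $u$ be admissible, and let $p$ lie on a periodic orbit $\gamma$ of $\phi_t$ of least period $T$. We write $r=\log Y$. The subscripts $r,\sigma,w,Y$ denote partial derivatives.

\begin{defi}
A \emph{fan} for $u$ at $\gamma$ is a pair of smooth functions $a^\pm:(\RR/T\ZZ)\times[0,\infty)\to(0,\infty)$, each of which satisfies
$$a_\sigma>0,\qquad a+a_r>0,\qquad a(r,\sigma)=e^\sigma a_\infty(r)\ \text{ for all large }\sigma,$$
for some function $a_\infty$. Its \emph{ribs} $P^\pm_\sigma$ are the images under $\Psi_p$ of the curves
$$x=X^\pm(Y,\sigma):=\pm Y\,a^\pm(\log Y,\sigma).$$
The \emph{inner ribs} are those with $\sigma=0$. The \emph{angle} of the fan is the function
$$\beta=\frac1{E\,X^\pm_Y}=\frac{\pm1}{E\,(a^\pm+a^\pm_r)}$$
on the union of the ribs. We speak of a \emph{$\delta$-fan} if $|\beta|<\delta$ everywhere.
\end{defi}

We drop the sign when it plays no role. Oriented by increasing $x$, the ribs are embedded closed paths, of slope $b+\beta$ by \eqref{eq.slope}. The rib $P^\pm_\sigma$ is freely homotopic to $\gamma^{\pm1}$. The ribs foliate the complement, in the leaf of $\gamma$, of the open annulus between the inner ribs. Note that $|\beta|=O(e^{-\sigma})$.

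On the union of the ribs we regard $\sigma$ as a function of $(x,Y)$, and we put
$$D=-Y\sigma_Y=\frac{YX_Y}{X_\sigma}=\frac{a+a_r}{a_\sigma}.$$
For large $\sigma$ this depends only on $r$, so $D$ is bounded above and below by positive constants. Along a path of slope $b+\theta\beta$ we have $dY/dx=\theta/X_Y$, and therefore
\begin{equation}\label{eq.monotone}
X_\sigma\,d\sigma=(1-\theta)\,dx.
\end{equation}
If $\theta\le1$, it follows that $\sigma$ is nonincreasing while $x<0$ and nondecreasing while $x>0$.

\subsection{Plugs}

Fix a $\delta$-fan for $u$ at $\gamma$. The map $\phi_T$ expands the strong unstable leaf of $p$. So this leaf has a topological parametrization $z\mapsto p_z$, $z\in\RR$, with $\phi_T(p_z)=p_{\iota e^Tz}$, where $\iota=\pm1$. The map $(x,Y,z)\mapsto\Psi_{p_z}(x,Y)$ is invariant under
$$(x,Y,z)\mapsto(e^Tx,\ e^TY,\ \iota e^{-T}z),$$
and induces a map $\Psi$ from the quotient 3-manifold to $M$. Since the strong unstable leaf is transverse to the weak stable foliation, $\Psi$ is locally injective, hence a local homeomorphism. It is injective on the cylinder $\{z=0\}$. Therefore it embeds a neighborhood of any compact subset of this cylinder.

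Set $\sigma=0$ between the inner ribs. Then $\sigma(x,Y)$ and $|z|Y$ are well defined on the quotient. Consider the compact \emph{box}
$$\cB(R,\rho)=\{\sigma\le R,\ w\le1\},\qquad\text{where } w=|z|Y/\rho.$$
For fixed $R$ and small $\rho$, the map $\Psi$ embeds a neighborhood of the box, and we regard the box as a subset of $M$. Its two \emph{walls} are the subsets where $x=X^\pm(Y,\sigma)$ with $0\le\sigma\le R$. We extend $\beta$ and $D$ to the walls by the same formulas.

A \emph{profile of width $R$} is a smooth function $G(\sigma,w)$ on $[0,\infty)^2$ such that
\begin{itemize}
\item $G(\sigma,0)=0$, $G_w>0$ and $G_\sigma\le0$;
\item $G(\sigma,w)=w$ if $\sigma\ge R$ or $w\ge1$;
\item $G$ does not depend on $\sigma$ for $\sigma$ near $0$.
\end{itemize}
The quotient $G/w$ extends to a smooth positive function on $[0,\infty)^2$. \emph{Inserting the plug} means replacing $u$ by
$$u'=u+\log\big(G(\sigma,w)/w\big)\ \text{ on }\cB(R,\rho),\qquad u'=u\ \text{ elsewhere}.$$

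\begin{lemma}\label{l.plug}
Let $R,\kappa,\delta'>0$. If $\rho$ is small enough, the following hold for every profile $G$ of width $R$ with $G_w\ge\kappa$.
\begin{enumerate}
\item The function $u'$ is admissible and $\|b'-b\|<\delta$. Outside the walls $b'=b$, and on the walls
$$b'=b+\theta\beta,\qquad\theta=\frac{D|G_\sigma|/w}{G_w+D|G_\sigma|/w}\in[0,1).$$
\item There is a fan for $u'$ whose ribs of index $\sigma\le R$ are the curves $P_\sigma^\pm$. Its angle on them is $(1-\theta)\beta$. On the other ribs, its angle is at most $\max\{\delta',\sup_{\sigma\ge R}|\beta|\}$ in absolute value.
\end{enumerate}
\end{lemma}

It will be important that $\rho$ depends on $G$ only through $R$ and $\kappa$.

\begin{proof}
Take $\rho$ so small that $|\beta|<\delta$ on the walls. The function $u'$ is leafwise smooth, by the last two properties of a profile and because $z$ is constant along leaves. On the box, the new coordinate $Y'=ye^{u'}$ equals $YG/w$. Hence
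$$\frac{\partial Y'}{\partial Y}=G_w+\frac{D|G_\sigma|}{w},\qquad
\frac{\partial Y'}{\partial x}=-\frac{D|G_\sigma|}{w}\,\frac1{X_Y},$$
where the terms containing $G_\sigma$ are absent between the walls. Since $\kappa\le1$, we get $E'\ge\kappa E$ on all of $M$, so $u'$ is admissible. The level curves of $Y'$ satisfy $dY/dx=\theta/X_Y$ on the walls and are horizontal elsewhere. Now \eqref{eq.slope} gives (i).

On $P^\pm_\sigma$, for $\sigma\le R$, we have $Y'=Ye^{v(\sigma)}$, where $v(\sigma)=\log G_w(\sigma,0)$. The function $v$ is nonincreasing and vanishes for $\sigma\ge R$. For all $\sigma\ge0$ define
$$X'(Y',\sigma)=X(Y'e^{-v(\sigma)},\sigma).$$
Both partial derivatives of $|X'|$ are positive, and $X'=X$ for $\sigma\ge R$. So this is a fan for $u'$, and its ribs of index $\sigma\le R$ are the old ones. On them the new angle is $b+\beta-b'=(1-\theta)\beta$.

For $\sigma\ge R$, the new angle is at most $1/\big(\kappa\,(\min E)(a+a_r)\big)$ in absolute value. Choose $R_1>R$, independently of $\rho$ and $G$, so that this is less than $\delta'$ for $\sigma\ge R_1$. Finally take $\rho$ so small that $\cB(R_1,\rho)$ is embedded. Then the old ribs with $R<\sigma\le R_1$ miss $\cB(R,\rho)$. So they are also ribs of the new fan, with the same angle.
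\end{proof}

\section{The inductive step}\label{s.steps}

We want to pass from a $\delta$-fan to a fan with a much smaller angle. The new inner ribs should visit a given open set, and should carry almost the same measures as the old ones. We also need to control all the invariant measures of nearby flows. This is done in three moves. Throughout the section $u$ is admissible and $\eps>0$.

\begin{prop}\label{p.trap}
Suppose $u$ has a $\delta$-fan with inner ribs $P^\pm$, and let $S$ be the segment joining $\mu_{P^-}$ and $\mu_{P^+}$. Then there is an admissible $u'$, having a $\delta$-fan with the same inner ribs, such that $\|b'-b\|<\delta$ and $\cM(b')\subset B(S,\eps)$.
\end{prop}

\begin{prop}\label{p.leaf}
Suppose $u$ has a $\delta$-fan with inner ribs $P^\pm$, and let $W\subset M$ be open and nonempty. Then $u$ has another $\delta$-fan, with ribs $Q^\pm_\sigma$, such that:
\begin{enumerate}
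\item both $Q_0^+$ and $Q_0^-$ meet $W$, and $d(\mu_{Q_0^\pm},\mu_{P^\pm})<\eps$;
\item every $\mu_{Q^\pm_\sigma}$ is within $\eps$ of the convex hull of $\cM(b)\cup\{\mu_{P^\pm}\}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p.angle}
Suppose $u$ has a $\delta$-fan with ribs $Q^\pm_\sigma$. Let $S$ be a closed convex set containing $\cM(b)$ and all the measures $\mu_{Q^\pm_\sigma}$, and let $\sigma_0>0$. Then there are $\eta,\Lambda>0$ such that, for every $\delta'>0$, some admissible $u'$ satisfies:
\begin{enumerate}
\item $\|b'-b\|<\delta$ and $\|Ab'\|\le\Lambda$;
\item $u'$ has a $\delta'$-fan with inner ribs $Q^\pm_{\sigma_0}$;
\item $\cM(b^*)\subset B(S,\eps)$ for every uniquely integrable $b^*$ with $\|b^*-b'\|\le\eta$.
\end{enumerate}
\end{prop}

In the last statement, $\delta'$ is chosen after $\eta$ and $\Lambda$. Since $\delta'$ will bound the size of all later perturbations, this is what makes the construction converge.

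\subsection{Trapping the orbits}

\begin{proof}[Proof of Proposition \ref{p.trap}]
The walls of $\cB(R,\rho)$ shrink to $P^\pm$ as $R,\rho\to0$. By Corollary \ref{c.average}(ii), we can fix $R,\rho,t_0$ so that every path in a wall, with slope bounded by $\|b\|+\delta$ and duration at least $t_0$, has its measure in $B(S,\eps/2)$. We also take $\rho$ small enough for Lemma \ref{l.plug} with $\kappa=1/2$ and $\delta'=\delta/2$.

For $N>8$, let
$$G(\sigma,w)=w+\chi(\sigma)g_N(w).$$
Here $\chi$ is smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[R,\infty)$. The function $g_N\ge0$ is smooth, vanishes at $0$ and on $[1,\infty)$, and satisfies $g_N'\ge-1/2$ and $g_N(1/N)=1/4$. Then $G$ is a profile with $G_w\ge1/2$. Lemma \ref{l.plug} gives all the conclusions except the one about $\cM(b')$, which we now prove for large $N$.

The homeomorphism $H^{-1}\circ H'$ is the identity outside the box and sends $b'$-orbits to $b$-orbits. A $b$-orbit crosses the box along horizontal segments, whose durations are bounded above and below. The corresponding $b'$-orbit is obtained by replacing each crossing by an arc with the same endpoints. By \eqref{eq.monotone}, this arc consists of an arc in the negative wall, a horizontal segment, and an arc in the positive wall. The duration of the horizontal segment is bounded independently of $N$, by \eqref{eq.slope}.

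Along a crossing, $G(\sigma,w)=|z|Y'/\rho$ is constant, equal to the entrance value $w_0$ of $w$. Call the crossing \emph{deep} if $1/8<w_0<1/4$. When a deep crossing reaches $\sigma=0$, we have $w+g_N(w)=w_0<1/4$, hence $w<1/N$. So $\log y$ has decreased by at least $\log(N/8)-2\|u\|$. As slopes are bounded by $\|b\|+\delta$, the time spent in the negative wall tends to infinity with $N$, uniformly over deep crossings.

Since the $b$-flow is minimal, its orbits make deep crossings with uniformly bounded gaps. Cut a $b'$-orbit at the exits of its deep crossings. Each piece consists of a bounded number of arcs in the walls, together with other arcs of bounded total duration. These bounds do not depend on $N$, while the duration of the piece tends to infinity with $N$. So the arcs in the walls of duration at least $t_0$ fill a proportion of the piece that tends to $1$.

For large $N$, the measure of every piece therefore lies in $B(S,\eps)$. By Birkhoff's theorem and convexity, the same holds for every ergodic measure of the $b'$-flow, and then for every invariant measure.
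\end{proof}

\subsection{Changing the leaf}

We move the fan to a long periodic orbit that follows $\gamma$ except for one excursion. Far from $\gamma$, only ribs of large index are known to have small angle. So the new ribs must have large index during the excursion, and must then drift slowly inwards across the old ribs. This is the reason for working with whole fans instead of pairs of closed curves.

\begin{proof}[Proof of Proposition \ref{p.leaf}]
We treat the two signs at the same time, with common constants. All the measures in the compact set $\cM(b)$ have full support. So, after reducing $\eps$, every measure in $B(\cM(b),\eps)$ gives positive mass to $W$.

\smallskip\noindent\emph{Extension of the fan to $M$.} Let $g>0$ be a smooth function on $M$ with $g(\phi_r(p))=a_\infty(r)+a_\infty'(r)$, and put
$$\hat a_\infty(m)=\int_{-\infty}^0e^s g(\phi_s(m))\,ds\qquad(m\in M).$$
This function is positive, continuous, and smooth along the orbits of $\phi_t$. It satisfies $\hat a_\infty+A\hat a_\infty=g$ and $\hat a_\infty(\phi_r(p))=a_\infty(r)$.

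Let $\pi$ be a smooth retraction of a tubular neighborhood of $\gamma$ onto $\gamma\cong\RR/T\ZZ$. Let $\chi:M\to[0,1]$ be smooth, supported in this neighborhood, and equal to $1$ on $\gamma$. Define
\begin{gather*}
\hat a(m,\sigma)=\hat a_\infty(m)\Big(\chi(m)\frac{a(\pi(m),\sigma)}{a_\infty(\pi(m))}+(1-\chi(m))e^\sigma\Big),\\
\Theta(m,\sigma)=H^{-1}\big(h_{\pm\hat a(m,\sigma)}(m)\big).
\end{gather*}
Then $\hat a$ extends $a$, we have $\hat a_\sigma>0$, and $\hat a=e^\sigma\hat a_\infty$ for $\sigma$ at least some $\sigma_1>0$. The map $\Theta(\cdot,\sigma)$ sends $\gamma$ onto the old rib of index $\sigma$.

We claim that, after increasing $\sigma_1$, there are $\kappa>0$ and a neighborhood $V$ of $\gamma$ such that
\begin{equation}\label{eq.room}
E(\Theta(m,\sigma))\cdot(\hat a+A\hat a-\kappa\hat a_\sigma)(m,\sigma)>1/\delta
\qquad\text{if }m\in V\text{ or }\sigma\ge\sigma_1.
\end{equation}
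For $\sigma\ge\sigma_1$, the second factor is $e^\sigma(g-\kappa\hat a_\infty)$, which is at least $e^\sigma g/2$ for all small $\kappa$. This fixes $\sigma_1$. On the compact set $\gamma\times[0,\sigma_1]$, the inequality with $\kappa=0$ is the condition $|\beta|<\delta$. So it persists on $V\times[0,\sigma_1]$ for small $\kappa$ and $V$, which proves the claim.

\smallskip\noindent\emph{The new fan.} Take a point $p_*\notin\gamma$ homoclinic to $\gamma$, and close up longer and longer segments of its orbit by shadowing. We obtain points $p_k\to p_*$, with periods $T_k\to\infty$, having the following property. For each neighborhood $V'$ of $\gamma$ there is $r_0$ such that, for all large $k$,
\begin{equation}\label{eq.homoclinic}
\phi_r(p_k)\in V'\qquad\text{for } r_0\le r\le T_k-r_0.
\end{equation}
For large $k$, the number $T_k$ is the least period of $p_k$. Otherwise $p_k$ would have a period in $[T_k/3,T_k/2]$, and \eqref{eq.homoclinic} would put $p_k$ close to $\gamma$.

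Fix a diffeomorphism $j:\RR\to(0,\infty)$ with $0<j'\le1$ and $j(s)=s$ for $s\ge2$. For $K\ge\sigma_1+3$, to be chosen below, put
$$\omega_k(r)=K-\frac{\kappa T_k}{\pi}\sin^2\Big(\frac{\pi r}{T_k}\Big),\qquad
a_k(r,\sigma)=\hat a\big(\phi_r(p_k),\,j(\sigma+\omega_k(r))\big).$$
The function $a_k$ is smooth and $T_k$-periodic in $r$. It has positive derivative in $\sigma$, and for large $\sigma$ it equals $e^\sigma$ times a function of $r$.

Write $s=\sigma+\omega_k(r)$. The corresponding point in the leaf of $p_k$ is
$$\Psi_{p_k}(\pm e^ra_k(r,\sigma),\,e^r)=\Theta(\phi_r(p_k),j(s)).$$
Since $|\omega_k'|\le\kappa$, we have
$$a_k+\partial_ra_k\ \ge\ (\hat a+A\hat a-\kappa\hat a_\sigma)(\phi_r(p_k),j(s)).$$
Now $\omega_k\to K$ uniformly on bounded intervals. So, by \eqref{eq.homoclinic}, for large $k$ we have $j(s)\ge\sigma_1$ whenever $\phi_r(p_k)\notin V$. By \eqref{eq.room}, the functions $a_k^\pm$ form a $\delta$-fan for $u$ at the orbit of $p_k$. Call its ribs $Q_\sigma^\pm$.

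\smallskip\noindent\emph{The measures of the new ribs.} Split a rib into its \emph{high} part $\{s\ge K-1\}$, its \emph{low} part $\{s\le-K\}$, and the rest. The high and low parts are each connected, possibly empty.

On the high part, the angle is at most $Ce^{-K}$ in absolute value, with $C$ independent of $K$, $k$ and $\sigma$. On the low part, $j(s)\le j(-K)$. There we also have $\omega_k(r)\le-K$, so by \eqref{eq.homoclinic} the point $\phi_r(p_k)$ is uniformly close to $\gamma$ when $k$ is large. Thus the low part is as close as we wish to $P^\pm$, if first $K$ and then $k$ are large.

By Corollary \ref{c.average}, we can fix $K$ and $t_0$ so that the following holds for all large $k$ and all $\sigma$. If the high part lasts at least $t_0$, its measure is within $\eps/2$ of $\cM(b)$. If the low part lasts at least $t_0$, its measure is within $\eps/2$ of $\mu_{P^\pm}$.

By \eqref{eq.slope}, along a rib we have $|dt/dr|=e^u(a_k+\partial_ra_k)$. Uniformly in $k$ and $\sigma$, this is bounded below by a positive constant, and it is bounded above on $\{|s|\le K\}$. On the latter set, $\sin^2(\pi r/T_k)$ is confined to an interval of length $O(1/T_k)$. So this set has length $O(\sqrt{T_k})$ in the variable $r$, uniformly in $\sigma$.

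Hence each rib lasts at least a constant times $T_k$, and spends time $O(\sqrt{T_k})$ in $\{|s|\le K\}$. High or low parts that last less than $t_0$ are also negligible. This proves (ii) for large $k$.

For $\sigma=0$ we have $s\le K$ everywhere. So the low part fills a proportion of the rib tending to $1$, and $d(\mu_{Q_0^\pm},\mu_{P^\pm})<\eps$ for large $k$. The duration of the high part still tends to infinity, because $\omega_k\to K$ on bounded intervals. Its measure then lies in $B(\cM(b),\eps)$, so it meets $W$. This proves (i).
\end{proof}

\subsection{Reducing the angle}

\begin{proof}[Proof of Proposition \ref{p.angle}]
\emph{Choice of $\eta$.} Let $Z\subset M\times\RR$ be the union of the graph of $b$ with the set of pairs $(m,b(m)+\theta\beta(m))$, where $m$ lies on a rib and $0\le\theta\le1$. Its fibers are convex. It is compact because $|\beta|=O(e^{-\sigma})$.

We check that $Z$ and $S$ satisfy the hypothesis of Lemma \ref{l.average}. A $Z$-path outside the leaf of the fan is a $b$-orbit, so its averages accumulate in $\cM(b)$. A $Z$-path in that leaf is horizontal between the inner ribs, and it obeys \eqref{eq.monotone} elsewhere. So it eventually stays among the ribs of one sign, and $\sigma$ converges monotonically to some $\sigma_\infty\in[0,\infty]$.

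If $\sigma_\infty<\infty$, the path approaches $Q^\pm_{\sigma_\infty}$. Its averages then converge to $\mu_{Q^\pm_{\sigma_\infty}}$, by Corollary \ref{c.average}(ii). If $\sigma_\infty=\infty$, the difference between its slope and $b$ tends to $0$. Its averages then accumulate in $\cM(b)$, by Corollary \ref{c.average}(i).

So Lemma \ref{l.average} applies. With Birkhoff's theorem, it gives $\eta>0$ such that $\cM(b^*)\subset B(S,\eps)$ whenever $b^*$ is uniquely integrable and its graph lies within $2\eta$ of $Z$.

\smallskip\noindent\emph{The profiles and the choice of $\Lambda$.} Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta(0)=1$ that vanishes on $[1,\infty)$. For $R>\sigma_0+1$, choose a smooth $\chi_R:[0,\infty)\to[0,1]$ that vanishes near $0$ and on $[R,\infty)$, and equals $1$ on $[\sigma_0,R-1]$. We take its derivative bounded independently of $R$. For $0<\tau<1$, let
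$$k(\sigma,w)=\tau\,\chi_R(\sigma)\,\vartheta(w).$$
Let $G(\sigma,w)$ be the value at $R$ of the solution through $(\sigma,w)$ of the equation
$$\frac{dw}{d\sigma}=\frac{wk}{1-k}.$$
Then $G_w>0$ and $G_\sigma=-G_w\,wk/(1-k)$, and $G$ is a profile of width $R$. For the associated plug, Lemma \ref{l.plug} gives on the walls
\begin{equation}\label{eq.theta}
b'=b\pm\frac{\theta}{E\,(a+a_r)},\qquad\theta=\frac{Dk}{1-k+Dk}.
\end{equation}

We have $A=(1+Au)\,Y\partial_Y$, and $Y\partial_Y$ acts on functions of $(r,\sigma,w)$ as $\partial_r-D\partial_\sigma+w\partial_w$. The functions $D$ and $1/(a+a_r)$ are bounded, together with their first derivatives, because of the form of $a$ for large $\sigma$. The same is true of $k$, uniformly in $R$ and $\tau$. Moreover $1-k+Dk\ge\min\{1,D\}$, and $b$ and $1/E$ are fixed leafwise smooth functions. So \eqref{eq.theta} gives $\|Ab'\|\le\Lambda$, with $\Lambda$ independent of $R$, $\tau$ and $\rho$.

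\smallskip\noindent\emph{Choice of the parameters.} Let $\delta'>0$. First take $R$ so that $|\beta|<\delta'/2$ for $\sigma\ge R-1$. On the ribs with $\sigma_0\le\sigma\le R-1$ we have $k=\tau$. So we can take $\tau$ close enough to $1$ that $(1-\theta)|\beta|<\delta'$ on them.

Now $G$ is fixed. Apply Lemma \ref{l.plug} with $\kappa=\min G_w$, and with $\delta'/2$ in place of $\delta'$. This gives (i). The new fan has angle less than $\delta'$ in absolute value for $\sigma\ge\sigma_0$. Discarding its other ribs and shifting the index gives (ii).

Finally, as $\rho\to0$, each point $(x,Y,z)$ of the walls becomes uniformly close to the point $(x,Y,0)$ of the fan. By continuity of $b$ and $\beta$, the graph of $b'$ lies within $\eta$ of $Z$ if $\rho$ is small enough. This gives (iii).
\end{proof}

\section{Proof of Theorem \ref{teoA}}\label{s.proofA}

\subsection{The limit flow}

\begin{proof}[Proof of Theorem \ref{teo.general}]
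Let $(W_n)_{n\ge0}$ be a basis of nonempty open sets of $M$. We construct admissible functions $u_n$, numbers $\delta_n,\eps_n>0$, and a $\delta_n$-fan for each $u_n$. We write $\mu_n^\pm$ for the measures of the inner ribs of this fan, and $S_n$ for the segment joining them.

Start with $u_0=0$, $\delta_0=1$, and the fan $a^\pm=2e^\sigma$ at $\gamma_0$. The values of $q$ on its inner ribs are $\pm q(\gamma_0)$. Choose $\eps_0$ so that Lemma \ref{l.sign} holds for both of them, with $L=4$ and $\eps=2\eps_0$.

Suppose stage $n$ has been built. Apply Proposition \ref{p.trap} with $\eps=\eps_n$, and then apply Proposition \ref{p.leaf} to the result, with $\eps=\eps_n$ and $W=W_n$. We get an admissible function with a $\delta_n$-fan $(Q^\pm_\sigma)$. The invariant measures of its flow and the measures of all its ribs lie in $S=B(S_n,2\eps_n)$. Choose $\sigma_0>0$ so small that the ribs $Q^\pm_{\sigma_0}$ still meet $W_n$ and have measures within $\eps_n$ of $\mu^\pm_n$.

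Proposition \ref{p.angle}, with these data and $\eps=\eps_n$, gives constants $\eta_n$ and $\Lambda_n$. Put
$$\delta_{n+1}=\min\{\delta_n/2,\ \eta_n/4,\ 2^{-n}e^{-\Lambda_n}\}.$$
Let $u_{n+1}$ and its fan be those given by that proposition for $\delta'=\delta_{n+1}$. Then $\mu_{n+1}^\pm(W_n)>0$. Choose $\eps_{n+1}\le\eps_n/2$ so that every measure within $2\eps_{n+1}$ of $\mu_{n+1}^+$ or of $\mu_{n+1}^-$ gives positive mass to $W_n$. This completes the induction.

We have $\|b_{n+1}-b_n\|<2\delta_n$. So $b_n$ converges uniformly to a continuous function $b_\infty$, and
$$\|b_\infty-b_n\|\le4\delta_n,\qquad\|b_\infty\|\le4.$$
Similarly, $\mu_n^\pm$ converges to a measure $\nu^\pm$ with $d(\nu^\pm,\mu_n^\pm)\le2\eps_n$. By the choice of the numbers $\eps_n$, both $\nu^+$ and $\nu^-$ have full support.

We check that $b_\infty$ is uniquely integrable. In the chart $\Phi_p$, two $b_\infty$-paths through $p$ give graphs $y_1(x),y_2(x)$ over $|x|\le1/8$, with $y_i(0)=1$ and $y_i\ge1/2$. In the region $y\ge 1/2$ we have $|\partial_yb_{n+1}|\le2\Lambda_n$. Hence
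$$|y_1'-y_2'|\le2\Lambda_n|y_1-y_2|+8\delta_{n+1}.$$
Gronwall's inequality gives $|y_1-y_2|\le\delta_{n+1}e^{\Lambda_n}\le2^{-n}$. Since $n$ is arbitrary, $y_1=y_2$. Let $\psi_t$ be the $b_\infty$-flow.

The inner ribs of stage $n$ have slope within $5\delta_n$ of $b_\infty$. Running along them many times and using Corollary \ref{c.average}(i), we get $\nu^\pm\in\cM(b_\infty)$. On the other hand, $\|b_\infty-b_{n+1}\|\le\eta_n$, so Proposition \ref{p.angle}(iii) gives
$$\cM(b_\infty)\subset B(S_n,3\eps_n)\qquad\text{for every }n.$$
Therefore $\cM(b_\infty)$ is the segment joining $\nu^-$ and $\nu^+$.

By the choice of $\eps_0$, we have $\ell_q(\nu^-)<0<\ell_q(\nu^+)$. In particular $\nu^-\ne\nu^+$, and these are exactly the ergodic measures. Every nonempty compact invariant set carries one of them, so $\psi_t$ is minimal.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
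We first verify the hypotheses of Theorem \ref{teo.general}. An Anosov flow on a closed hyperbolic 3-manifold is transitive \cite{Brunella,Mosher}. By \cite{Plante}, a transitive Anosov flow has minimal strong foliations unless it is the suspension of an Anosov diffeomorphism. The latter is impossible here, since $M$ is not a torus bundle.

Let $\gamma_0$ be any periodic orbit. It is homotopically nontrivial, because the weak stable leaves are $\pi_1$-injective by Novikov's theorem. In a torsion-free word-hyperbolic group, each nontrivial element has value $1$ under some homogeneous quasi-morphism \cite[Theorem A$'$]{CF}. So Theorem \ref{teo.general} gives a flow $\psi_t$, and $\ell_{\nu^\pm}>0$ by \eqref{eq.lower}.

For an ergodic flow, the time $t$ map is ergodic for all but countably many $t$ \cite{PS}. After rescaling time, we may therefore assume that $f=\psi_1$ is ergodic for both $\nu^+$ and $\nu^-$. If $\mu$ is any ergodic measure of $f$, then $\int_0^1(\psi_t)_*\mu\,dt$ is ergodic for the flow, so it is one of the $\nu^\pm$. This measure is extremal among $f$-invariant measures, so it equals $\mu$. Thus $\nu^\pm$ are the only ergodic measures of $f$. They have full support, so $f$ is minimal.

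The measure $\nu^+$ has no atoms and has full support. By the Oxtoby--Ulam theorem \cite{OU}, some homeomorphism of $M$ sends it to the normalized volume. We conjugate the flow by this homeomorphism. Its lifts are quasi-isometries of $\mt$, so the escape rates remain positive. This proves (i) and (ii).

For each $N$, consider the points of $M$ whose lifts satisfy $d(\ft^n(x),x)>n\ell_{\nu^+}/2$ for some $n\ge N$. They form an open set of full volume. The intersection of these sets over $N$ is a dense $G_\delta$, which proves (iii).
\end{proof}

\section{Homological rotation and finite lifts}\label{s.homological}

Every manifold as in Theorem \ref{teoA} has a finite cover with $H^1\neq0$ by \cite{Agol}, and the Anosov flow lifts to it. So Theorem \ref{teoB} is not vacuous.

\begin{proof}[Proof of Theorem \ref{teoB}]
The periodic orbits of a transitive Anosov flow generate $H_1(M,\ZZ)$ \cite{Adachi}. So there is a periodic orbit $\gamma_0$ with $c(\gamma_0)\ne0$. Repeat the proof of Theorem \ref{teoA} with $q=c$ or $q=-c$, whichever is positive on $\gamma_0$. The homeomorphism in the Oxtoby--Ulam theorem can be taken isotopic to the identity (see \cite{Fathi}), so the conjugation does not change $\ell_c$.
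\end{proof}

Suppose that the escape rates of the ergodic measures of a homeomorphism have a positive lower bound. In \cite[Question 2.5]{GMP} it is asked whether some cohomology class of some finite cover must then be positive on all ergodic measures. The answer is negative.

\begin{coro}
Let $f$ be given by Theorem \ref{teoA}, and let $\hat f$ be the map induced by $\ft$ on a finite cover $\hat M$. Then no class $c\in H^1(\hat M,\RR)$ satisfies $\ell_c(\hat\mu)>0$ for all ergodic measures $\hat\mu$ of $\hat f$.
\end{coro}

\begin{proof}
Otherwise $\ell_c$ would have a positive minimum on the compact set of invariant measures of $\hat f$. The integrals along orbits of a closed form representing $c$ would then grow linearly, uniformly in the initial point. So $f$ would be quasi-geodesic, which contradicts minimality by \cite[Theorem A]{GMP}.
\end{proof}

\section{Quasi-geodesic homeomorphisms}\label{s.QG}

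Here we prove Theorem \ref{teoC}. Let $f$ be a quasi-geodesic homeomorphism of a closed hyperbolic 3-manifold $M$. We use the following facts from \cite[\S3.1]{GMP}.
\begin{itemize}
\item The orbit of each $x\in\mt$ stays at uniformly bounded distance from a geodesic, with endpoints $e^-(x)$ and $e^+(x)$. The maps $e^\pm:\mt\to\partial\HH^3$ are continuous and nonconstant.
\item These geodesics project to a compact set $\Lambda_f\subset T^1M$, invariant under the geodesic flow.
\item Disjoint nonempty compact invariant subsets of $\Lambda_f$ give rise to disjoint nonempty compact $f$-invariant subsets of $M$.
\end{itemize}
Fix a compact arc $I\subset\mt$ such that the continuum $\cC=e^+(I)$ is neither a point nor the whole sphere. Choose a half-space model $\HH^3=\CC\times(0,\infty)$ in which $\cC\subset\CC$ and $\diam\cC\ge2$.

\subsection{Uncountably many minimal sets}

The argument in \cite{GMP} follows an idea of Ma\~n\'e \cite{Mane} (see also \cite{AR,FFRH}) and finds orbits that avoid finitely many given points. We need to avoid countably many. Statements of this kind are familiar from Schmidt games \cite{McMullen,BFKRW}. We give a direct proof, by a standard count of words with forbidden prefixes.

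\begin{lemma}\label{l.avoid}
For every sequence $v_1,v_2,\dots$ in $T^1M$ there is $\xi\in\cC$ such that the $\omega$-limit set in $T^1M$ of the vertical geodesic directed towards $\xi$ contains no $v_i$.
\end{lemma}

\begin{proof}
Let $m$ be a large integer and $\rho=1/(8m)$. To each finite word $\mathbf a$ in the alphabet $\{1,\dots,m\}$ we assign a point $\xi_{\mathbf a}\in\cC$, starting with any point for the empty word. If $\mathbf a$ has length $k$, we choose $\xi_{\mathbf aj}\in\cC$ at distance exactly $4j\rho^{k+1}$ from $\xi_{\mathbf a}$. This is possible because $\cC$ is connected and $\diam\cC\ge2$.

Let $\Delta_{\mathbf a}$ be the closed disc of radius $\rho^k$ centered at $\xi_{\mathbf a}$. Then $\Delta_{\mathbf aj}\subset\Delta_{\mathbf a}$, and the discs of distinct words of length $k$ are at distance at least $2\rho^k$.

The vertical segment $J_{\mathbf a}=\{\xi_{\mathbf a}\}\times[\rho^k,\rho^{k-1}]$ has hyperbolic length $\log(8m)$. So each $v_i$ has at most $K=C\log(8m)$ lifts based within distance $2$ of $J_{\mathbf a}$, where $C$ depends only on $M$. For each such lift, we \emph{forbid} any word of length $k+i$ that extends $\mathbf a$ and whose disc is at distance less than $\rho^{k+i}$ from the forward endpoint of the lift. There is at most one such word.

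Let $N_k$ be the number of words of length $k$ with no forbidden prefix, a word counting as its own prefix. Then $N_0=1$ and
$$N_{k+1}\ge mN_k-K(N_0+\dots+N_k).$$
Take $m\ge2K+2$. By induction $N_{k+1}\ge2N_k$ for all $k$. So there is an infinite word with no forbidden prefix. Let $\xi\in\cC$ be the intersection of the discs of its prefixes.

Suppose that $v_i$ lies in the $\omega$-limit set. Then there are heights $y_n\to0$, and lifts $\tilde v^n$ of $v_i$, such that the distance from $\tilde v^n$ to the downward unit vector at $(\xi,y_n)$ tends to $0$. The forward endpoint of $\tilde v^n$ is then at distance $o(y_n)$ from $\xi$.

Choose $k$ with $\rho^k\le y_n\le\rho^{k-1}$, and let $\mathbf a$ be the prefix of length $k$. For large $n$, the lift $\tilde v^n$ is based within distance $2$ of $J_{\mathbf a}$, and its forward endpoint is at distance less than $\rho^{k+i}$ from $\xi$. So the prefix of length $k+i$ is forbidden, a contradiction.
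\end{proof}

Suppose that $\Lambda_f$ had only countably many minimal sets, and pick a vector $v_i$ in each of them. The geodesic given by Lemma \ref{l.avoid} is forward asymptotic to a geodesic of $\Lambda_f$. So its $\omega$-limit set lies in $\Lambda_f$. It contains a minimal set, hence some $v_i$, which is a contradiction.

Therefore $\Lambda_f$ has uncountably many minimal sets. By the third fact above, so does $f$.

\subsection{Topological entropy}

Put $L_n=\min_xd(\ft^n(x),x)$ and fix $o\in\mt$. By uniform continuity, every small $\eps>0$ has the following property: if $d(x,x')<\eps$ and the projections of $\ft(x)$ and $\ft(x')$ to $M$ are $\eps$-close, then $d(\ft(x),\ft(x'))<\eps$. Fix such an $\eps$, much smaller than the injectivity radius of $M$.

Let $r_n$ be the least cardinality of a cover of $M$ by sets whose iterates at times $0,\dots,n$ have diameter less than $\eps$. Then $I$ is covered by at most $Cr_n$ lifts of these sets. Here and below, $C$ denotes constants independent of $n$.

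If $x,x'\in I$ lie in the same lift, then $d(\ft^n(x),\ft^n(x'))<\eps$. By the Morse lemma, the rays from $o$ to $e^+(x)$ and to $e^+(x')$ both pass at bounded distance from $\ft^n(x)$. This point is at distance at least $L_n-C$ from $o$. So the angle between the rays is at most $Ce^{-L_n}$.

Since $\cC$ is connected, its visual diameter is at most the sum of the diameters of the sets in any finite cover. Thus $r_ne^{-L_n}$ is bounded below by a positive constant, and
$$h_{\rm top}(f)\ge\limsup_n\frac1n\log r_n\ge\limsup_n\frac{L_n}n.$$
This completes the proof of Theorem \ref{teoC}.\qed

\section{Non hyperbolic manifolds and some problems}\label{s.problems}

The flows of Theorem \ref{teo.general} preserve every leaf of a minimal two dimensional foliation. So the sublinear escape asked about in \cite[Questions 7.2 and 7.3]{GMP} also fails.

The theorem applies, for instance, to the geodesic flow of a closed orientable hyperbolic surface, with $q$ the pullback of a nonzero cohomology class of the surface. There $U$ and $A$ are the usual smooth vector fields. We obtain a continuous, uniquely integrable vector field $U+b_\infty A$, tangent to the weak stable foliation, whose flow is minimal and has a nontrivial segment as homological rotation set.

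Among the flows of \S\ref{ss.paths}, the number of ergodic measures in Theorem \ref{teo.general} cannot be lowered.

\begin{prop}
Let $b\in C(M)$ be uniquely integrable. If the $b$-flow $\psi_t$ is uniquely ergodic, then every point has zero escape rate.
\end{prop}

\begin{proof}
Let $\bar b$ be the mean of $b$. Write $\psi_t(p)=\Phi_p(x(t),y(t))$, with $(x(0),y(0))=(0,1)$. Then $\log y(t)=\bar b\,t+o(|t|)$, uniformly in $p$.

Suppose $\bar b>0$. Then $x(-\infty)=-\int_{-\infty}^0y(t)\,dt$ depends continuously on $p$. The map $\Pi(p)=h_{x(-\infty)}(p)$ is homotopic to the identity, hence onto. It satisfies $\Pi(\psi_t(p))=\phi_{\log y(t)}(\Pi(p))$. The preimages of two distinct periodic orbits of $\phi_t$ are then disjoint nonempty compact $\psi_t$-invariant sets. This contradicts unique ergodicity. The case $\bar b<0$ is excluded in the same way, using $x(+\infty)$.

So $\bar b=0$. Then $\log y(t)$ and $\log(1+|x(t)|)$ are $o(t)$, and so is the hyperbolic distance from $(0,1)$ to $(x(t),y(t))$. By compactness of $M$, the lifts of the charts $\Phi_p$ to $\mt$ send hyperbolic balls of radius one to sets of uniformly bounded diameter. The conclusion follows.
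\end{proof}

This leaves two versions of Question \ref{q.main} that our method does not reach. For the first one, the homological rotation is known to vanish \cite[Corollary 2.4]{GMP}.

\begin{question}
Can a minimal and uniquely ergodic homeomorphism of a closed hyperbolic 3-manifold, homotopic to the identity, have positive escape rate?
\end{question}

The second one concerns regularity. Our plugs become very thin in the direction transverse to the leaves, and we have no control of derivatives in that direction.

\begin{question}
Does Question \ref{q.main} have a positive answer for smooth diffeomorphisms, or for smooth flows?
\end{question}

\begin{thebibliography}{BFKRW}

\bibitem[Ad]{Adachi} T. Adachi, \emph{Closed orbits of an Anosov flow and the fundamental group}, Proc. Amer. Math. Soc. \textbf{100} (1987).

\bibitem[Ag]{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013).

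\bibitem[AK]{AK} D. Anosov and A. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970).

\bibitem[AR]{AR} A. Artigue and E. Rego, \emph{Expansive minimal flows}, arXiv:2502.10759.

\bibitem[BFKRW]{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012).

\bibitem[Br]{Brunella} M. Brunella, \emph{Separating the basic sets of a nontransitive Anosov flow}, Bull. London Math. Soc. \textbf{25} (1993).

\bibitem[CF]{CF} D. Calegari and K. Fujiwara, \emph{Stable commutator length in word-hyperbolic groups}, Groups Geom. Dyn. \textbf{4} (2010).

\bibitem[Fa]{Fathi} A. Fathi, \emph{Structure of the group of homeomorphisms preserving a good measure on a compact manifold}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980).

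\bibitem[FH]{FH} A. Fathi and M. Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque \textbf{49} (1977).

\bibitem[FFRH]{FFRH} L. Flaminio, G. Forni and F. Rodriguez Hertz, \emph{Invariant distributions for homogeneous flows}, arXiv:1303.7074.

\bibitem[Fr]{Frankel} S. Frankel, \emph{Coarse hyperbolicity and closed orbits for quasigeodesic flows}, Ann. of Math. \textbf{188} (2018).

\bibitem[FL]{FrLa} S. Frankel and M. Landry, \emph{From quasigeodesic to pseudo-Anosov flows}, arXiv:2510.02217.

\bibitem[GMP]{GMP} E. Gomes, S. Martinchich and R. Potrie, \emph{Invariant sets for homeomorphisms of hyperbolic 3-manifolds}, arXiv:2504.03425.

\bibitem[Go]{Goodman} S. Goodman, \emph{Dehn surgery on Anosov flows}, in Geometric dynamics, Lecture Notes in Math. \textbf{1007}, Springer, 1983.

\bibitem[He]{Herman} M. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. \textbf{58} (1983).

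\bibitem[Ko]{Kocsard} A. Kocsard, \emph{On the dynamics of minimal homeomorphisms of $\mathbb T^2$ which are not pseudo-rotations}, arXiv:1611.03784.

\bibitem[Ma]{Mane} R. Ma\~n\'e, \emph{Expansive homeomorphisms and topological dimension}, Trans. Amer. Math. Soc. \textbf{252} (1979).

\bibitem[Mc]{Marcus} B. Marcus, \emph{Unique ergodicity of the horocycle flow: variable negative curvature case}, Israel J. Math. \textbf{21} (1975).

\bibitem[Mg]{Margulis} G. Margulis, \emph{Certain measures associated with U-flows on compact manifolds}, Funct. Anal. Appl. \textbf{4} (1970).

\bibitem[McM]{McMullen} C. McMullen, \emph{Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. \textbf{20} (2010).

\bibitem[Mo]{Mosher} L. Mosher, \emph{Dynamical systems and the homology norm of a 3-manifold, I}, Duke Math. J. \textbf{65} (1992).

\bibitem[OU]{OU} J. Oxtoby and S. Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. \textbf{42} (1941).

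\bibitem[Pl]{Plante} J. Plante, \emph{Anosov flows}, Amer. J. Math. \textbf{94} (1972).

\bibitem[PS]{PS} C. Pugh and M. Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. \textbf{23} (1971).

\bibitem[Wi]{Wilson} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. \textbf{84} (1966).

\end{thebibliography}

\end{document}
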